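# A Lower Bound on Scalar-Induced Gravitational Waves from Primordial Black Hole Formation for Arbitrary Decoherence Histories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The perturbations that collapse into primordial black holes (PBHs) also emit scalar-induced gravitational waves (SIGWs). When decoherence multiplies the scalar covariance by a constant $Q_{\rm dec}$, the SIGW spectrum is multiplied by $Q_{\rm dec}^2$. This rule does not cover an environment that remains active during the emission, which could damp the source or cancel waves emitted earlier. We show that the quadratic scaling survives as a lower bound. For Gaussian perturbations of any collection of perfect fluids and canonical scalar fields in the radiation era, the leading-order SIGW energy fraction at wavenumbers below $4.6/R$ is at least $\sigma_\delta^4(R)/780$. Here $\sigma_\delta^2(R)$ is the density variance when the scale $R$ crosses the Hubble radius. For a narrow peak at the PBH scale, 780 can be replaced by 82. The scalar spectrum is arbitrary, and the decoherence may be time dependent, scale dependent, noisy and non-Markovian. We also show that no corresponding upper bound exists, and we find the optimal lower bound on the $k^3$ infrared tail. At fixed PBH abundance and collapse threshold, no environment of this class can remove the gravitational-wave counterpart.

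## I. Introduction

Primordial black holes can form when rare overdensities enter the Hubble radius in the radiation era [1]. The typical fluctuations of the same field generate tensor modes at second order [2–4]. Gravitational-wave searches can therefore test a PBH population, including one that makes up the dark matter [5,6]. The usual form of this test assumes that the scalar modes evolve as free sound waves.

Decoherence calls this assumption into question, because it requires the modes to interact with an environment. Ahmed [7] described the effect by a covariance-survival factor $Q_{\rm dec}(k)$. For a static factor that varies slowly across a narrow peak, the result is

$$
\Omega_{\rm GW}^{\rm eff}\simeq Q_{\rm dec}^2\,\Omega_{\rm GW}^{\rm class}. \tag{1}
$$

Decoherence that continues while the tensor modes are being sourced was left open in that work.

Related calculations treat particular dynamics. Cielo et al. [8] evolved a non-Markovian environment through ultra-slow-roll inflation and inserted the resulting spectrum in the standard SIGW kernel. Haque and Underwood [9] studied general mixed Gaussian states and identified their secondary gravitational waves as a target for future work. Within the radiation era, SIGWs have been computed with viscous damping [10,11] and with isocurvature modes [12]. It is also known that a gravitational-wave spectrum depends strongly on the unequal-time correlations of its source [13]. Even with standard tensor evolution, spectra that meet the same PBH abundance constraints can give very different signals in a fixed frequency window [14].

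We ask how small the total signal can be when the density variance at PBH formation is fixed and the rest of the scalar history is free. It is not enough to count the waves emitted up to formation, since the source at later times can interfere destructively with them. Under the assumptions of Sec. II, we find

$$
E(R)\equiv\int_0^{4.6/R}\frac{dk}{k}\,\Omega_{\rm GW}(k)\;\ge\;\frac{\sigma_\delta^4(R)}{780} \tag{2}
$$

for every $R$. Here $\Omega_{\rm GW}$ is the late-time spectrum in the radiation era. The derivation uses the Einstein constraints, but no evolution equation for the scalar modes. To our knowledge, no lower bound independent of the scalar dynamics has been given before.

Section II specifies the class of environments, and Sec. III recalls the PBH abundance. Section IV gives the SIGW spectrum for a general two-time covariance. Section V derives Eq. (2) from a positive sum rule. Section VI contains analytic examples and the limits of the result, and Sec. VII concludes.

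## II. Gravitational description of the system and its environment

### A. Einstein constraints and tensor source

We work in general relativity with a radiation background, $a\propto\tau$. The relevant modes start far outside the Hubble radius, so conformal time runs over $0<\tau<\infty$. The metric is

$$
ds^2=a^2\Big\{-(1+2\Phi)d\tau^2+\big[(1-2\Phi)\delta_{ij}+\tfrac12h_{ij}\big]dx^idx^j\Big\}. \tag{3}
$$

An environment gravitates, so we include it in the stress tensor. We allow any number of perfect fluids with $\rho_\alpha+P_\alpha\ge0$ and any number of canonical, minimally coupled scalar fields. The components may exchange energy and momentum, and their pressure perturbations are arbitrary. We assume that the interactions add no anisotropic stress of their own.

The linear constraints fix the total comoving density contrast $\delta$ and the total velocity potential $V$:

$$
\delta_{\mathbf q}=-\tfrac23(q\tau)^2\Phi_{\mathbf q},\qquad V=-\tfrac12\tau\,(\tau\Phi)'. \tag{4}
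$$

The induced tensor modes vanish initially and obey [4,12]

$$
h_{ij}''+\frac2\tau h_{ij}'-\nabla^2h_{ij}=4S_{ij}^{\rm TT},\qquad
S_{ij}=2\partial_i\Phi\,\partial_j\Phi+\sum_\alpha\partial_iZ_\alpha\,\partial_jZ_\alpha . \tag{5}
$$

For a fluid, $Z_\alpha=a\sqrt{\rho_\alpha+P_\alpha}\,V_\alpha/M_{\rm Pl}$. For a scalar field $\chi$, it is $\delta\chi/M_{\rm Pl}$ up to a sign.

The numbers $n_\alpha=\sqrt{(\rho_\alpha+P_\alpha)/(\rho+P)}$ form a unit vector. Since $a^2(\rho+P)=4M_{\rm Pl}^2/\tau^2$, Eq. (4) gives $\sum_\alpha n_\alpha Z_\alpha=2V/\tau=-(\tau\Phi)'$. Resolving $Z$ along $n$ and perpendicular to it, we obtain

$$
S_{ij}=\sum_A\partial_iX^A\partial_jX^A,\qquad X^0=\sqrt2\,\Phi,\qquad X^1=(\tau\Phi)'. \tag{6}
$$

The fields with $A\ge2$ describe relative velocities and spectator fluctuations. They enter with positive coefficients, and no further information about their dynamics will be needed.

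### B. Two-time covariance

As in Ref. [7], we treat the highly occupied scalar modes as stochastic fields. We take the $X^A$ to be jointly Gaussian with zero mean, and statistically homogeneous and isotropic:

$$
\langle X^A_{\mathbf q}(\tau)X^B_{\mathbf q'}(\tau')\rangle
=(2\pi)^3\delta^{(3)}(\mathbf q+\mathbf q')\,\frac{2\pi^2}{q^3}\,\mathcal P^{AB}(q;\tau,\tau'). \tag{7}
$$

Isotropy makes $\mathcal P^{AB}$ real. Our last assumption is

$$
\sum_A\mathcal P^{AA}(q;\tau,\tau)\le\frac{C(q)}{(1+\tau/R)^2} \tag{8}
$$

for some function $C$ that is locally integrable on $(0,\infty)$. Its size does not enter the bound.

Equation (8) expresses that each mode stays perturbative. It holds when the potential, the density contrast, the fluid velocities and the fractional gradient energies remain bounded in time. Free sound waves satisfy it. Monochromatic spectra are included by reading the spectra as measures in $q$.

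## III. PBH abundance and the density variance

The comoving scale $R$ crosses the Hubble radius at $\tau=R$. Let $\mathcal P(q)=\frac12\mathcal P^{00}(q;R,R)$ be the spectrum of $\Phi$ at that moment. By Eq. (4), the variance of $\delta$ smoothed with a window $W$ is

$$
\sigma_\delta^2(R)=R\int_0^\infty dq\,w(qR)\,\mathcal P(q),\qquad w(x)=\tfrac49x^3W^2(x). \tag{9}
$$

For free evolution, $\Phi=\frac23T\zeta$ with $T$ the radiation transfer function, and Eq. (9) is the variance used in Ref. [7].

We take the real-space top hat $W=3j_1(x)/x$, for which $w=2\pi J_{3/2}^2(x)$. We will use only the three estimates

$$
w(x)\le\tfrac49x^3,\qquad w(x)\le1.74,\qquad w(x)\le\frac{4.43}{x}\quad(x\ge3.05). \tag{10}
$$

The first follows from $|W|\le1$. The second follows from $\max|J_{3/2}|=0.5253\ldots$, attained at $x\simeq2.46$. The third follows from $(\sin x-x\cos x)^2\le1+x^2$. The Gaussian windows $e^{-x^2/2}$ and $e^{-x^2/4}$ also satisfy Eq. (10), so our lower bounds hold for them too.

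In the Gaussian threshold estimate, the formation fraction is $\beta_f=\frac12{\rm erfc}(\delta_c/\sqrt2\sigma_\delta)$. The inequality ${\rm erfc}\,z\le e^{-z^2}$ for $z\ge0$ then gives

$$
\sigma_\delta^2\ge\frac{\delta_c^2}{2\ln(1/2\beta_f)}. \tag{11}
$$

## IV. Scalar-induced gravitational waves with time-dependent decoherence

### A. General induced-GW formula

The spectrum follows from the standard unequal-time method [13]. Solving Eq. (5) gives

$$
\tau h_{ij}(\mathbf k,\tau)=\frac4k\int_0^\tau d\tau'\,\tau'\sin k(\tau-\tau')\,S^{\rm TT}_{ij}(\mathbf k,\tau').
$$

The energy fraction is $\tau^2\langle h_{ij}'h_{ij}'\rangle/48$. After averaging over oscillations at late times, $\Omega_{\rm GW}(k)$ is therefore one sixth of the dimensionless power spectrum of $\int_0^\infty d\tau\,\tau e^{ik\tau}S_{ij}^{\rm TT}$.

Consider two scalar wavenumbers $p,q$ that form a triangle with $k$. Write $s=p+q$, $d=|p-q|$ and $c=(p^2+q^2-k^2)/2pq$, and define the vertex

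$$
F(k;p,q)=pq\,(1-c^2)=\left[\frac1{k^2-d^2}+\frac1{s^2-k^2}\right]^{-1},\qquad d<k<s . \tag{12}
$$

We set $F=0$ outside this range. The second form shows that $F$ cannot increase when $d$ is raised or $s$ is lowered.

The transverse-traceless projection contributes $q_\perp^4/2$, with $q_\perp^2=pqF/k^2$. Wick's theorem gives two equal pairings, and $d^3q=2\pi pq\,dp\,dq/k$. Collecting these factors,

$$
\Omega_{\rm GW}(k)=\frac1{12k^2}\int dp\,dq\,F^2\int d\tau\,d\tau'\,\tau\tau'\cos k(\tau-\tau')
\sum_{A,B}\mathcal P^{AB}(p;\tau,\tau')\,\mathcal P^{AB}(q;\tau,\tau'). \tag{13}
$$

By Eq. (8), the time integrals exist as Fourier transforms of square-integrable functions.

For free sound waves, Eq. (13) is the formula of Ref. [4]. Multiplying $\mathcal P^{AB}$ by a static $Q_{\rm dec}(q)$ produces the factor $Q_{\rm dec}(p)Q_{\rm dec}(q)$ of Ref. [7], and hence Eq. (1). In general each scalar leg depends on both times, so an equal-time survival factor does not determine the signal.

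### B. Separation of the environmental noise

We split each field into a part proportional to $\Phi_{\mathbf q}(R)$ and a remainder uncorrelated with it. Define

$$
t_q^A(\tau)=\frac{\mathcal P^{A0}(q;\tau,R)}{\sqrt2\,\mathcal P(q)},\qquad
\mathcal P^{AB}(q;\tau,\tau')=\mathcal P(q)\,t^A_q(\tau)\,t^B_q(\tau')+\mathcal N^{AB}(q;\tau,\tau'), \tag{14}
$$

with $t_q^A=0$ where $\mathcal P(q)=0$. Then $\mathcal N^{AB}$ is the covariance of $X^A_{\mathbf q}(\tau)-t^A_q(\tau)\Phi_{\mathbf q}(R)$. Wherever $\mathcal P(q)>0$, Eq. (6) implies

$$
t_q^0=\sqrt2\,T_q,\qquad t_q^1=(\tau T_q)',\qquad T_q(R)=1,
$$

where $T_q(\tau)$ is an unknown real function that encodes the history.

Inserting Eq. (14) in Eq. (13) gives four terms, each containing a product of two covariances. In each term the time integral equals

$$
\Big\langle\Big|\int d\tau\,\tau e^{ik\tau}\sum_Ax_1^A(\tau)\,x_2^A(\tau)\Big|^2\Big\rangle ,
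$$

where $x_1$ and $x_2$ are independent real processes with those covariances. All four terms are thus nonnegative. Keeping only the one without $\mathcal N$, we obtain

$$
\Omega_{\rm GW}(k)\ge\frac1{12k^2}\int dp\,dq\,\mathcal P(p)\mathcal P(q)\,F^2|I|^2,\qquad
I(k;p,q)=\int_0^\infty d\tau\,\tau e^{ik\tau}\sum_At^A_p\,t^A_q . \tag{15}
$$

It remains to bound this expression uniformly in the functions $t^A_q$.

## V. Lower bound on the induced signal

We set $R=1$ in the derivation.

### A. A positive sum rule

We first compute the sine transform of $F/k^2$. Let $G(r)=\int dk\,(F/k)\,j_0(kr)$. The vertex vanishes at both ends of its support and satisfies $\partial_kF=2kc$. An integration by parts gives

$$
rG'(r)=-2\int_d^sdk\,kc\,j_0(kr)=-2pq\int_{-1}^1dc\,c\,j_0(kr)=-4pq\,j_1(pr)j_1(qr).
$$

The last step uses the addition theorem $j_0(kr)=\sum_\ell(2\ell+1)j_\ell(pr)j_\ell(qr)P_\ell(c)$ [15]. Since $G(\infty)=0$,

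$$
\int_0^\infty dk\,\frac{F(k;p,q)}{k^2}\sin k\tau=\tau G(\tau)=4\tau\int_\tau^\infty\frac{dr}{r}\;p\,j_1(pr)\;q\,j_1(qr). \tag{16}
$$

For each $\tau>0$, the right side is a positive superposition of terms that factorize in $p$ and $q$.

Now take a bounded band $\mathcal B$ of wavenumbers, separated from zero, with $\mu_{\mathcal B}=\int_{\mathcal B}dq\,\mathcal P(q)>0$. We label its modes by their cumulative power $\xi\in(0,1)$. That is, $q(\xi)$ is the nondecreasing quantile function, for which

$$
\int_{\mathcal B}dq\,\mathcal P(q)f(q)=\mu_{\mathcal B}\int_0^1d\xi\,f(q(\xi)).
$$

Let $\tilde q(\xi)$ be an auxiliary wavenumber with values in a compact subset of $(0,\infty)$, to be chosen below. Define

$$
J=\int_0^1d\xi_1\int_0^1d\xi_2\int_0^\infty\frac{dk}{k^2}\,F(k;\tilde q_1,\tilde q_2)\;{\rm Im}\,I(k;q_1,q_2), \tag{17}
$$

where $q_i=q(\xi_i)$ and $\tilde q_i=\tilde q(\xi_i)$. With Eq. (16), the two $\xi$ integrals factorize:

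$$
J=4\int_0^\infty\frac{dr}{r}\int_0^rd\tau\,\tau^2\sum_A\left[\int_0^1d\xi\;\tilde q\,j_1(\tilde qr)\,t^A_{q(\xi)}(\tau)\right]^2 . \tag{18}
$$

The exchange of the $k$ and $\tau$ integrals is Parseval's identity, since $F/k^2$ and $\tau\sum_At^A_pt^A_q$ are square integrable. The other exchanges follow from absolute convergence. Indeed, Eq. (8) and the Cauchy–Schwarz inequality give $\int d\xi\,|t_{q(\xi)}(\tau)|=O((1+\tau)^{-1})$, while $\int_\tau^\infty(dr/r)\,|j_1(\tilde q_1r)j_1(\tilde q_2r)|=O((1+\tau)^{-2})$.

Equation (18) equates a weighted integral of the emitted amplitude to a sum of squares. Interference can cancel the amplitude at individual frequencies, but every epoch and every field contributes to $J$ with the same sign.

### B. Minimization over the scalar history

Define

$$
U(\tau,r)=\tau\int_0^1d\xi\,\tilde q\,j_1(\tilde qr)\,T_{q(\xi)}(\tau).
$$

The terms $A=0,1$ contribute $2U^2+\tau^2U'^2$ to the $\tau$ integrand of Eq. (18). We discard the other terms and the region $r<1$.

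We now complete the square, as in Jacobi's method in the calculus of variations. If $y>0$ solves $(\tau^2y')'=2y$, then

$$
2U^2+\tau^2U'^2=\tau^2\Big(U'-\frac{y'}{y}U\Big)^2+\Big(\tau^2\frac{y'}{y}U^2\Big)'. \tag{19}
$$

On $0<\tau<1$ we take $y=\tau$, and the total derivative integrates to $U^2(1,r)$. On $1<\tau<r$ we take $y=2\tau+r^3/\tau^2$, which has $y'(r)=0$. The total derivative then gives $2U^2(1,r)(r^3-1)/(r^3+2)$. Adding the two,

$$
J\ge4\int_1^\infty dr\,\frac{3r^2}{r^3+2}\,U^2(1,r),\qquad U(1,r)=\int_0^1d\xi\,\tilde q\,j_1(\tilde qr). \tag{20}
$$

Because $T_q(1)=1$, the history no longer appears.

Fix $0<b\le1$ and apply the Cauchy–Schwarz inequality on $1/b<r<2/b$. Using $\tilde qj_1(\tilde qr)=-\partial_rj_0(\tilde qr)$, we find

$$
J\ge\frac4{N_b}\left[\int_0^1d\xi\,D(\tilde q/b)\right]^2,\qquad
N_b=\int_{1/b}^{2/b}dr\,\frac{r^3+2}{3r^2}=\frac1{2b^2}+\frac b3, \tag{21}
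$$

where $D(x)=j_0(x)-j_0(2x)=(1-\cos x)\sin x/x$.

Both $1-\cos x$ and $\sin x/x$ are log-concave on $(0,\pi)$. The minimum of $D$ on a subinterval is therefore at an endpoint. Since $D(1.3)=0.5429\ldots$ and $D(2.3)=0.5402\ldots$,

$$
J\ge\frac{4\,(0.54)^2}{N_b}\qquad\text{whenever}\quad1.3\,b\le\tilde q(\xi)\le2.3\,b . \tag{22}
$$

### C. A single band of scalar modes

Consider a band of the form

$$
\mathcal B=[q_0,\;q_0+0.75\,b),\qquad q_0\ge1.55\,b,\qquad 0<b\le1, \tag{23}
$$

and choose

$$
\tilde q(\xi)=1.3\,b+\big[q(\xi)-q_0\big]+\tfrac14b\,\xi . \tag{24}
$$

This lies in the range required by Eq. (22). It also satisfies

$$
\tilde q\le q,\qquad|\tilde q_1-\tilde q_2|=|q_1-q_2|+\tfrac14b\,|\xi_1-\xi_2| .
$$

The map lowers $s$ and raises $d$ for every pair. By Eq. (12), $F(k;\tilde q_1,\tilde q_2)\le F(k;q_1,q_2)$ for all $k$.

Let $\Omega_{\mathcal B}(k)$ be the right side of Eq. (15) with both $p$ and $q$ restricted to $\mathcal B$. Let $\Pi(k)$ be the fraction of pairs $(\xi_1,\xi_2)$ for which $F(k;\tilde q_1,\tilde q_2)>0$. It vanishes for $k\ge4.6\,b$. At fixed $k$, the Cauchy–Schwarz inequality gives

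$$
\frac1k\int d\xi_1d\xi_2\,F(k;\tilde q_1,\tilde q_2)\,|I|
\le\left[\frac{\Pi(k)}{k^2}\int d\xi_1d\xi_2\,F^2(k;q_1,q_2)\,|I|^2\right]^{1/2}
=\frac{\sqrt{12\,\Pi(k)\,\Omega_{\mathcal B}(k)}}{\mu_{\mathcal B}} .
$$

Integrating over $\ln k$ and comparing with Eqs. (17) and (22),

$$
\int\frac{dk}k\sqrt{\Pi(k)\,\Omega_{\mathcal B}(k)}\;\ge\;\frac{2\,(0.54)^2}{\sqrt3}\,\frac{\mu_{\mathcal B}}{N_b}\;>\;0.3367\,\frac{\mu_{\mathcal B}}{N_b}. \tag{25}
$$

The weight $\Pi$ has a finite integral:

$$
\int\frac{dk}k\,\Pi(k)=\int d\xi_1d\xi_2\,\ln\frac{\tilde q_1+\tilde q_2}{|\tilde q_1-\tilde q_2|}
\le\int d\xi_1d\xi_2\,\ln\frac{18.4}{|\xi_1-\xi_2|}=\ln18.4+\frac32<4.413 . \tag{26}
$$

The last term of Eq. (24) was included for this purpose. Without it, the integral would diverge as the scalar spectrum became monochromatic.

One more use of the Cauchy–Schwarz inequality, with $0.3367^2/4.413>1/39$, yields

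$$
E_{\mathcal B}\equiv\int_0^{4.6}\frac{dk}k\,\Omega_{\mathcal B}(k)\ge\frac{\mu_{\mathcal B}^2}{39\,N_b^2}. \tag{27}
$$

For $b=1$ we have $N_1=5/6$. By Eq. (10), the band's contribution $\sigma_{\mathcal B}^2$ to the variance is at most $1.74\,\mu_{\mathcal B}$. Hence any interval of width $0.75$ in $qR$ lying above $qR=1.55$ gives

$$
E(R)\ge\frac{\sigma_{\mathcal B}^4}{82}. \tag{28}
$$

For a narrow peak contained in such an interval, $\sigma_{\mathcal B}=\sigma_\delta$.

### D. Arbitrary scalar spectra

We partition $(0,\infty)$ into bands of the form (23), and write $w_{\mathcal B}$ for the supremum of $w$ on each band. Disjoint bands use disjoint parts of the nonnegative integrand in Eq. (15), so $\sum_{\mathcal B}E_{\mathcal B}\le E$. Equations (9) and (27) then give

$$
\sigma_\delta^4\le\Big(\sum_{\mathcal B}w_{\mathcal B}\mu_{\mathcal B}\Big)^2
\le\Big(\sum_{\mathcal B}w_{\mathcal B}^2N_b^2\Big)\sum_{\mathcal B}\frac{\mu_{\mathcal B}^2}{N_b^2}
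\le39\,E\sum_{\mathcal B}w_{\mathcal B}^2N_b^2 . \tag{29}
$$

Above $q=1.55$ we use $b=1$ and $q_0=1.55+0.75n$, with $n\ge0$. We bound $w$ by $1.74$ on the first two bands and by $4.43/q_0$ on the rest. Convexity gives $\sum_{n\ge2}q_0^{-2}\le(0.75)^{-1}\int_{2.675}^\infty dx/x^2$, so

$$
\sum_{\rm high}w_{\mathcal B}^2N_b^2\le\frac{25}{36}\left[2\,(1.74)^2+\frac{4.43^2}{0.75\times2.675}\right]<11 .
$$

Below $q=1.55$ we use the bands $[1.55\,b_n,\,2.3\,b_n)$ with $b_n=(31/46)^n$ and $n\ge1$. They tile this region because $1.55/2.3=31/46$. On them,

$$
w_{\mathcal B}N_b\le\tfrac49(2.3\,b_n)^3N_{b_n}=\tfrac29(2.3)^3\,b_n\big(1+\tfrac23b_n^3\big)<3.26\,b_n .
$$

Since $\sum_{n\ge1}b_n^2=961/1155$, these bands contribute less than 9.

The full sum in Eq. (29) is less than 20. Restoring $R$, we conclude that every system and environment satisfying Sec. II obeys

$$
\boxed{\;\int_0^{4.6/R}\frac{dk}{k}\,\Omega_{\rm GW}(k)\;\ge\;\frac{\sigma_\delta^4(R)}{780}\;} \tag{30}
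$$

for every $R>0$.

### E. Relation to $Q_{\rm dec}$ and discord

Suppose that a fraction at least $Q_f$ of the classical scalar power is present at formation, so that $\mathcal P(q)\ge Q_f\,\mathcal P^{\rm class}(q)$. Then

$$
E(R)\ge Q_f^2\,\frac{\sigma_{\delta,{\rm class}}^4(R)}{780}. \tag{31}
$$

This is the extension of Eq. (1) to arbitrary histories and spectra. Only the survival factor at $\tau=R$ appears.

For example, an environment may switch on at formation and then erase the scalar modes completely. Inserting the final value $Q_{\rm dec}=0$ in Eq. (1) would predict no signal. Equation (31) instead holds with $Q_f=1$, however fast the damping is.

The right side of Eq. (30) involves one diagonal entry of the covariance at one time. The bound is therefore the same whether the state is entangled, separable, or has lost its discord.

## VI. Analytic illustrations

### A. The signal at fixed PBH abundance

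Equations (11) and (30) give

$$
E(R)\ge\frac{\delta_c^4}{3120\,\ln^2(1/2\beta_f)}. \tag{32}
$$

For a narrow peak as in Eq. (28), 3120 is replaced by 328.

Take the benchmark values $M=10^{20}\,$g and $\delta_c=0.45$ of Ref. [7]. With the conversion used there, PBHs make up all the dark matter when $\beta_f=1.6\times10^{-15}$. A standard thermal history multiplies the radiation-era fraction by $1.62\times10^{-5}$ to give $h^2\Omega_{{\rm GW},0}$ [11]. Thus

$$
h^2\!\int\frac{dk}{k}\,\Omega_{{\rm GW},0}\ge
\begin{cases}1.9\times10^{-13},&\text{any spectrum},\\[2pt]1.8\times10^{-12},&\text{narrow peak}.\end{cases}
$$

Lowering the abundance by ten orders of magnitude weakens these bounds by less than a factor of three.

Equation (32) inherits the approximations of the threshold estimate. In particular, an environment acting during collapse may change $\delta_c$. Equation (30) does not depend on the collapse model.

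### B. Height and frequency of the signal

For a band with $b=1$, the right side of Eq. (25) is at least $0.232\,\sigma_{\mathcal B}^2$. Equation (24) also gives $\Pi(k)\le\min(1,8kR)$, so $\int d\ln k\,\sqrt\Pi\le2+\ln36.8<5.61$. It follows that

$$
\sup_{k<4.6/R}\Omega_{\rm GW}(k)\ge\frac{\sigma_{\mathcal B}^4}{590}. \tag{33}
$$

Next, split $E$ at any $k_0<4.6/R$ into parts $E_<$ and $E_>$. Equations (25) and (26) give

$$
\sqrt{8k_0R\,E_<}+\sqrt{4.413\,E_>}\ge0.232\,\sigma_{\mathcal B}^2 .
$$

Hence either $E_>\ge\sigma_{\mathcal B}^4/330$ or $E_<\ge\sigma_{\mathcal B}^4/(600\,k_0R)$. An environment can move the signal far below the PBH frequency only by producing correspondingly more of it.

### C. An exactly integrable history

Set $R=1$ and take a single fluid with

$$
\mathcal P(q)=\mu\,\delta(q-q_*),\qquad\Phi_{\mathbf q}(\tau)=e^{\lambda(1-\tau)}\,\Phi_{\mathbf q}(1),\qquad\lambda>0 .
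$$

This solves $\Phi''+4\Phi'/\tau+q^2\Phi/3=a^2\delta P_{\rm nad}/2M_{\rm Pl}^2$ for a suitable nonadiabatic pressure. It has $\mathcal N=0$, so Eq. (15) is an equality, with

$$
I=\frac{e^{2\lambda}}{\lambda^2}\Big(\frac3{z^2}-\frac4{z^3}+\frac6{z^4}\Big),\qquad z=2-\frac{ik}\lambda .
$$

Using $F\le k^2$ and writing $y=k/\lambda$,

$$
E\le\frac{\mu^2e^{4\lambda}}{12\lambda^2}\int_0^\infty dy\,y\,\frac{100+4y^2+9y^4}{(4+y^2)^4}
=\frac{7}{128}\,\frac{e^{4\lambda}}{\lambda^2}\,\mu^2 . \tag{34}
$$

For $\lambda=1/2$ and $q_*=2.46$, the top-hat variance is $\sigma_\delta^2\simeq1.734\,\mu$, and $E<0.54\,\sigma_\delta^4$. The best possible coefficient in Eq. (28) therefore lies between $1/82$ and $0.54$. The power $\sigma_\delta^4$ is optimal, since rescaling the covariance changes $E$ and $\sigma_\delta^4$ by the same factor.

As $\lambda\to0$, the emission concentrates at $k\sim\lambda$, where $F/k^2\to1$. Equation (34) then becomes asymptotically exact, and $E/\sigma_\delta^4$ diverges as $\lambda^{-2}$. The variance at formation thus gives no upper bound on the signal. Only a one-sided version of Eq. (1) can hold for general histories.

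### D. The infrared tail

Short-lived sources generically produce a $k^3$ tail [13,16], and for its coefficient we can find the optimal bound. Assume that $\mathcal P$ is continuous. Where $\mathcal P>0$, assume also that $\|t_q\|^2=\int d\tau\,\tau\sum_A(t_q^A)^2$ is finite and that $t_q$ is continuous in $q$ in this norm.

In Eq. (15), put $p=q+ky$ with $|y|<1$. As $k\to0$, we have $F/k^2\to1-y^2$ and $I\to\|t_q\|^2$. Writing $\psi=\tau T_q$, and using a dot for $d/d\ln\tau$,

$$
\|t_q\|^2\ge\int d\ln\tau\,(2\psi^2+\dot\psi^2)\ge\sqrt2\int d\ln\tau\,|2\psi\dot\psi|\ge2\sqrt2\,\psi^2(R)=2\sqrt2\,R^2 .
$$

Fatou's lemma and $\int_{-1}^1(1-y^2)^2dy=16/15$ then give

$$
\liminf_{k\to0}\frac{\Omega_{\rm GW}(k)}{k^3}\ge\frac{32}{45}\,R^4\int_0^\infty dq\,\mathcal P^2(q). \tag{35}
$$

For compactly supported $\mathcal P$, equality is attained by a single fluid with $\mathcal N=0$ and $\psi=R\,e^{-\sqrt2|\ln(\tau/R)|}$. The coefficient $32/45$ is therefore sharp.

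### E. Range of validity

Some assumption on the four-point function is necessary. If all fields depend only on $\mathbf n\cdot\mathbf x$, then $S_{ij}\propto n_in_j$ has no transverse-traceless part. Choosing the direction $\mathbf n$ at random gives an isotropic, non-Gaussian ensemble with $\sigma_\delta>0$ and no second-order emission.

Additional stresses or primordial tensor modes that are uncorrelated with the source (6) only add power, so they preserve the bound. Correlated intrinsic anisotropic stress, such as that from shear viscosity or free streaming, is not covered. Neither are a non-radiation background during the emission or corrections of higher order in the scalar amplitude.

## VII. Conclusions

We have bounded the SIGW energy from below by the density variance at PBH formation, without specifying how the scalar modes evolve. The bound follows from the sum rule (18), which writes an integral of the emitted amplitude as a sum of squares. The momentum constraint prevents those squares from being small once the potential is fixed at a single time.

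The $Q_{\rm dec}^2$ rule of Ref. [7] requires static decoherence. Equation (31) extends it, as an inequality, to arbitrary Gaussian histories and spectra, with the gravity of the environment included. The coefficients $1/780$ and $1/82$ have not been optimized, while the infrared coefficient $32/45$ is optimal. Within this class, an environment can make the gravitational-wave energy arbitrarily small only by also removing the density fluctuations that form the black holes.
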